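\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\rQ}{\mathrel{Q}}

\begin{document}

\title{Which equitable preference relations on infinite utility streams can be constructed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite anonymity offers no constructive escape from the impossibility results for strong anonymity.
Every Baire-regular anonymous social welfare order can be turned into one that is invariant under all permutations and satisfies the same date-neutral equity and efficiency axioms.
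On finite utility domains, we characterize all systems of such axioms that admit (i) a constructive anonymous order; and (ii) an anonymous real-valued representation.
On arbitrary domains, we identify the strongest date-neutral Pareto principle compatible with anonymity and construction, and describe an order that satisfies it.
We also give an exact test for monotone systems of generalized equity principles on Borel domains.

\noindent\emph{Keywords:} \texttt{Anonymity, Construction, Generalized equity, Pareto principle, Social welfare function, Strong anonymity.}

\noindent\emph{Journal of Economic Literature} Classification Numbers: \texttt{C65, D63, D71.}
\end{abstract}

\section{Introduction}\label{s1}

The theory of inter-generational equity asks how a society should rank infinite utility streams.
These are the elements of $X=Y^{\N}$, where $Y\subset\RR$ is the set of utility levels available to one generation.
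The ranking is expected to treat generations equally, to respond to gains in utility, and perhaps to favor transfers from the rich to the poor.

The direct expression of equal treatment is \emph{strong anonymity}: every stream is indifferent to each of its rearrangements.
This conflicts with the Pareto principle, since a rearrangement of a stream may dominate the stream itself \citep{vll1997}.
Most of the literature therefore follows \citet{diamond1965} and asks only for \emph{anonymity}, that is, indifference to finite permutations.
The conflict then disappears, and complete rankings exist \citep{svensson1980}.
However, they are obtained from the axiom of choice, whereas a planner needs a ranking that can be described.
Two questions thus arise for every list of ethical axioms.
Can an anonymous order satisfying them be \emph{constructed}?
Can such an order be \emph{represented} by a real-valued function?

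These questions have been studied one list at a time.
This paper treats together all axioms that do not depend on how the generations are numbered.

\subsection{Earlier work and recent developments}

\citet{basu2003} proved that no real-valued function is both anonymous and Paretian, and \citet{crespo2009} extended this to the infinite Pareto axiom.
\citet{fleurbaey2003} conjectured that anonymous weakly Paretian orders have no explicit description.
The conjecture was confirmed through the work of \citet{zame2007}, who derived a non-measurable set from an ethical order, and \citet{lauwers2010}, who derived a non-Ramsey set.
\citet{dl2023} added sets without the Baire property.
For weak Pareto, both representation and construction are possible exactly when $Y$ contains no copy of the ordered set $\Z$ \citep{dm2011,dubey2011}.
\citet{dl2026b} recently proved the same for almost weak Pareto.

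Redistributive axioms have a parallel history; see \citet{dm2014}, \citet{serafin2024} and \citet{dl2026a} on strong equity.
Our starting point is \citet{dl2020}, who introduced equity principles involving infinitely many transfers.
They found the domains on which these principles are representable, and asked about their construction.
In another direction, \citet{serafin2024} and \citet{fs2026} show that certain non-constructive ethical orders do not yield a free ultrafilter on $\N$.

Two patterns in this literature call for an explanation.
First, the explicit solutions, such as the minimum or the functions of \citet{dl2026b}, tend to be strongly anonymous even though only finite anonymity was requested.
Second, representation and construction often stand or fall together, but not always.
\citet{dl2026a} conclude that the relation between them depends on the axiom.

\subsection{From single axioms to all neutral axioms}

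Call an axiom \emph{neutral} if its requirements are unchanged when the dates are renumbered in the same way in all streams.
Monotonicity, the strong, infinite and weak Pareto axioms, and the usual transfer principles are neutral.

Theorem \ref{T1} explains the first pattern.
Take an anonymous order that is regular in the sense of Baire category, and evaluate each stream after a generic renumbering of its dates.
The result is a strongly anonymous order, and it inherits the neutral axioms of the original.
Consequently, if neutral axioms force a strict preference between a stream and one of its rearrangements, then every anonymous order satisfying them yields a non-measurable set, a non-Ramsey set and a set without the Baire property (Corollary \ref{C1}).
This is the Fleurbaey--Michel phenomenon for arbitrary neutral axioms on arbitrary domains.

The remaining theorems show how far this test is exact.
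For finite $Y$, Theorems \ref{T2} and \ref{T3} answer both questions completely.
Construction is possible if and only if no rearrangement is forced to be a strict improvement.
Representation, by any function at all, is possible if and only if this holds for those rearrangements in which every change that occurs does so infinitely often.
In particular, whenever representation fails, the argument of \citet{basu2003} proves that it fails.
The two tests coincide under monotonicity, which explains the second pattern on these domains.

Theorem \ref{T4} concerns efficiency on any domain, including $[0,1]$.
There is a strongest neutral Pareto principle compatible with anonymity and construction, and one explicit order satisfies it.
Theorem \ref{T5} shows that the rearrangement test is also exact for a class of monotone systems that includes the generalized equity principles.
Propositions \ref{P2} and \ref{P3} take up the questions of \citet{dl2020} on explicit description and on asymptotic equity.

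Several of the tools are borrowed.
The use of a zero--one law to produce indifference goes back to \citet{zame2007}, and generic averaging over a group is the transform of \citet{vaught1974}.
Proposition \ref{P1} is a version of a theorem of \citet{kanovei1998}.
The order in Theorem \ref{T4} extends the strongly anonymous leximin of \citet{az2013} and the multiplicity profiles of \citet{dl2026b}.
\citet{akz2022} study how much sensitivity is possible when strong anonymity is assumed; here strong anonymity is a conclusion.

Section \ref{s2} contains the definitions.
Section \ref{s3} relates finite and strong anonymity, section \ref{s4} gives the characterizations, and section \ref{s5} concludes.
Theorem \ref{T1} is proved in the text and the other results in the appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Let $\N=\{1,2,\dots\}$, let $Y\subset\RR$ be non-empty, and give $X=Y^{\N}$ the product topology.
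We write $x\le y$ if $x_n\le y_n$ for all $n$, and $x<y$ if in addition $x\ne y$.
For $s\in2^{\N}=\{0,1\}^{\N}$, the first $k$ terms are denoted by $s[k]$, and $\bar s$ is obtained by exchanging $0$ and $1$.
We write $s<_0t$ if $s$ and $t$ have a last place of disagreement, and at that place $s$ has $0$ and $t$ has $1$.
The set $\Lambda=2^{\N}\times\{0,1\}$ is ordered lexicographically.
Our reference for descriptive set theory is \citet{kechris1995}.

\subsection{Definitions}

\subsubsection{Rearrangements and replicas}

A permutation $\pi$ of $\N$ acts on streams by $(\pi x)_n=x_{\pi^{-1}(n)}$.
It is \emph{finite} if it moves finitely many dates.
The streams $\pi x$, for arbitrary $\pi$, are the \emph{rearrangements} of $x$, and together they form its \emph{orbit}.
Fix a partition of $\N$ into infinite sets $N_1,N_2,\dots$.
The \emph{replica} $x^\infty$ of $x$ takes the value $x_m$ on $N_m$.

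\subsubsection{Social welfare relations}

A \emph{social welfare relation} (SWR) is a preorder $\precsim$ on $X$, with strict part $\prec$ and indifference $\sim$.
A \emph{social welfare order} (SWO) is an SWR that compares every pair.
A \emph{social welfare function} (SWF) is any map $W:X\to\RR$; it satisfies an axiom if the SWO it represents does.

\subsubsection{Equity and efficiency axioms}

\begin{definition}
(Anonymity - AN) $x\sim\pi x$ for every finite permutation $\pi$.
\emph{Strong anonymity} requires this for every permutation.
\end{definition}

\begin{definition}
(Monotonicity - M) If $x\le y$, then $x\precsim y$.
The \emph{strong}, \emph{infinite}, \emph{almost weak} and \emph{weak Pareto} axioms require $x\prec y$ when $x\le y$ and the set $\{n:x_n<y_n\}$ is, respectively, non-empty, infinite, co-finite and equal to $\N$.
\end{definition}

\begin{definition}
(Generalized equity - GE) Suppose that $x_i<y_i<y_j<x_j$ for all $(i,j)$ in a non-empty family of disjoint pairs of dates, and that $x$ and $y$ agree elsewhere. Then $x\prec y$.
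\end{definition}

Restricting the family gives \emph{strong equity} (SE: one pair), \emph{infinite equity} (IE: infinitely many pairs), \emph{asymptotic equity} (AE: the pairs cover a set of positive asymptotic density) and \emph{weak equity} (WE: the pairs cover $\N$).
Each has a \emph{Pigou--Dalton} version, which applies only when $x_i+x_j=y_i+y_j$ for every pair.
The axioms GE, IE, AE and WE are those of \citet{dl2020}.

\subsubsection{Systems of axioms}

A \emph{system} is a pair $(R_0,P_0)$ of binary relations on $X$.
An SWR \emph{satisfies} it if $x\precsim y$ for all $(x,y)\in R_0$ and $x\prec y$ for all $(x,y)\in P_0$.
Every list of the above axioms is a system.
We write $x\rR y$ if a finite, possibly empty, sequence of steps in $R_0\cup P_0$ leads from $x$ to $y$.
We write $x\rP y$ if there is such a sequence with at least one step in $P_0$.
Thus $R$ and $P$ are the weak and strict comparisons that the system forces.
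The system is \emph{analytic} if $R_0$ and $P_0$ are analytic sets, in which case so are $R$ and $P$.

\begin{definition}
A relation is \emph{neutral} if, along with $(x,y)$, it contains $(\pi x,\pi y)$ for every permutation $\pi$.
A system is \emph{impartial} if it includes AN and both $R_0$ and $P_0$ are neutral.
\end{definition}

All the axioms above are analytic when $Y$ is Borel, and all except AE are neutral.
Neutrality is asked of the axioms only, and not of the order that satisfies them.%
\footnote{When imposed on the ranking itself, the property is known as relative anonymity or permutation invariance; see \citet{adb2010} and \citet{gl2024}.}

\begin{definition}
A \emph{strict rearrangement} of a system is a pair $(x,y)\in P$ in which $y$ is a rearrangement of $x$.
It is \emph{recurrent} if, whenever $x_n\ne y_n$, there are infinitely many $m$ with $(x_m,y_m)=(x_n,y_n)$.
\end{definition}

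An impartial system is \emph{replicable} if it consists of AN together with neutral weak and strict requirements that are each closed under $(x,y)\mapsto(x^\infty,y^\infty)$.

\begin{lemma}\label{L1}
Consider an impartial system.
\begin{enumerate}
\item[(a)] Some strongly anonymous SWR satisfies it if and only if it has no strict rearrangement.
\item[(b)] If it is replicable and $x\rP y$, then $x^\infty\rP(\rho y)^\infty$ for some finite permutation $\rho$.
\end{enumerate}
\end{lemma}

\subsubsection{Constructive orders}

Given an SWO and continuous maps $u,v:T\to X$, consider the set $\{t\in T:u(t)\precsim v(t)\}$.
The SWO is
\begin{itemize}
\item \emph{Baire-regular} if this set has the Baire property whenever $T$ is a Polish space;
\item \emph{Lebesgue-regular} if it is measurable whenever $T=2^{\N}$ with the fair-coin measure;
\item \emph{Ramsey-regular} if it is a Ramsey set whenever $T$ is the space of infinite subsets of $\N$. This means that, for some infinite $B$, it contains all or none of the infinite subsets of $B$.
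\end{itemize}
Borel orders are regular in all three senses, as are orders in the $\sigma$-algebra generated by the analytic sets \citep[Section 29]{kechris1995}.
Every order is regular in all three senses in the model of \citet{solovay1970}, where dependent choice holds but the axiom of choice fails; see also \citet{mathias1977}.
For this reason the literature regards the failure of any one of them as proof of non-constructiveness.

We call an SWO \emph{constructive} if it is regular in \emph{at least one} of these senses.
This generous convention makes the negative results stronger.
The constructive orders in our positive results are regular in all three senses.

\section{Finite anonymity and strong anonymity}\label{s3}

\begin{theorem}\label{T1}
Let $Y\subset\RR$, and let $\precsim$ be a Baire-regular SWO on $X$ satisfying AN.
There is a strongly anonymous SWO $\precsim^*$ with the following property: for every countable $D\subset X$ there is a permutation $\pi$ such that
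\begin{equation}\label{E1}
x\precsim^*y\iff\pi x\precsim\pi y\qquad\text{for all }x,y\in D.
\end{equation}
In particular, $\precsim^*$ satisfies every impartial system that $\precsim$ satisfies.
If $\precsim$ is representable, so is $\precsim^*$.
If $Y$ and $\precsim$ are Borel, so is $\precsim^*$.
\end{theorem}

\begin{proof}
Let $G$ be the group of all permutations of $\N$, with the topology of pointwise convergence.
It is a Polish group in which the finite permutations are dense.
Fix $x\in X$.
The map $\pi\mapsto\pi x$ is continuous, so the set
\[
C=\{(\pi,\rho)\in G\times G:\pi x\precsim\rho x\}
\]
has the Baire property.
By AN, it is invariant under the homeomorphisms $(\pi,\rho)\mapsto(f\pi,g\rho)$ with $f$ and $g$ finite.
This action has dense orbits, so $C$ is meager or comeager \citep[Theorem 8.46]{kechris1995}.
By completeness, $C$ and its mirror image cover $G\times G$.
Hence both are comeager, and $\pi x\sim\rho x$ for comeager many pairs $(\pi,\rho)$.

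By the Kuratowski--Ulam theorem, there is $\rho$ such that $\pi x\sim\rho x$ for comeager many $\pi$.
Thus there is an indifference class $I(x)$ of $\precsim$ for which
\[
G_x=\{\pi\in G:\pi x\in I(x)\}
\]
is comeager.
This class is unique, because two comeager sets meet.
Define $x\precsim^*y$ if $\precsim$ ranks $I(x)$ weakly below $I(y)$.
This is an SWO.

For any $\sigma\in G$, the set of $\pi$ with $\pi\sigma x\in I(x)$ is $G_x\sigma^{-1}$, which is comeager.
Hence $I(\sigma x)=I(x)$, and $\precsim^*$ is strongly anonymous.
For countable $D$, the set $\bigcap_{x\in D}G_x$ is non-empty, and each of its members satisfies (\ref{E1}).
Taking $D=\{x,y\}$ shows that neutral weak and strict requirements pass to $\precsim^*$.

If $W$ represents $\precsim$, then the value of $W$ on $I(x)$ represents $\precsim^*$.
Finally, $x\precsim^*y$ holds exactly when $\{\pi:\pi x\precsim\pi y\}$ is comeager.
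This is a Borel condition when $\precsim$ is Borel \citep[Theorem 16.1]{kechris1995}.
\end{proof}

\begin{remark}\label{R1}
Property (\ref{E1}) reaches beyond systems.
If $\precsim^*$ violates a renumbering-invariant axiom on a countable set $D$, then $\precsim$ violates it on $\pi D$.
So $\precsim^*$ also inherits convexity, translation invariance, sup-metric continuity, and separability (independence of the utilities of any set of generations on which the two streams agree).

For example, if $\precsim$ is separable, then $\precsim^*$ is universal indifference.
Indeed, two streams that agree on an infinite set become rearrangements of each other once the common part is replaced by one that repeats all their values infinitely often.
Any two streams agree on infinite sets with a common third stream.
Hence a separable, anonymous, Baire-regular SWO satisfies no non-empty neutral strict requirement.
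\end{remark}

\subsection{The three notions of construction}

An \emph{overtaking chain} for a system is a continuous map $z:2^{\N}\to X$ such that $z(s)\rP z(t)$ whenever $s<_0t$.
The next result allows us to pass between the three kinds of regularity.

\begin{proposition}\label{P1}
Let $Y$ be Borel. For an analytic system, the following are equivalent:
\begin{enumerate}
\item[(i)] There exists a constructive SWO satisfying the system.
\item[(ii)] The system has no overtaking chain.
\item[(iii)] There exists a Borel SWO satisfying the system.
\end{enumerate}
\end{proposition}

For a Borel preorder and its strict part, the equivalence of (ii) and (iii) is due to \citet{kanovei1998}, building on \citet{hms1988}.
We need it for a separately specified strict relation.
We include a proof by the method of \citet{miller2012}, and claim no originality for that method or for the dichotomy.

\begin{corollary}\label{C1}
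Consider an impartial system.
\begin{enumerate}
\item[(a)] If $Y$ is Borel and the system is analytic, then a constructive SWO satisfies it if and only if a strongly anonymous Borel SWO does.
\item[(b)] For any $Y$, if the system has a strict rearrangement, then every SWO satisfying it fails all three kinds of regularity.
\end{enumerate}
\end{corollary}

\begin{example}\label{Ex1}
Suppose that a neutral axiom strictly approves some change, while infinitely many other generations are unaffected and may have any utilities.
Let these generations take each level involved in the change infinitely often.
The change is then a strict rearrangement.
This covers strong and infinite Pareto, as well as SE, GE, IE and their Pigou--Dalton versions.
So none of these axioms is satisfied by a constructive anonymous SWO on any domain where it is not vacuous.
For weak Pareto, let $x$ list a subset of $Y$ ordered like $\Z$ without repetition, and move every generation to the next level of that subset.
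\end{example}

The converse of Corollary \ref{C1}(b) needs some hypothesis.

\begin{example}\label{Ex2}
Let $Y=\N$.
Require M, weak Pareto, and indifference between streams that differ at finitely many dates.
Let $x_{(k)}$ be the least $t$ such that $x_n\le t$ for at least $k$ dates $n$.
The relation ``$x_{(k)}\le y_{(k)}$ for all large $k$'' is a strongly anonymous SWR satisfying this system.
However, $z(s)_n=1+\sum_{i\le n}2^is_i$ defines an overtaking chain, since $s<_0t$ implies $z(s)_n<z(t)_n$ for all large $n$.
So no constructive SWO satisfies the system.
\end{example}

Two questions remain.

\begin{question}\label{Q1}
For which domains and axioms does the absence of strict rearrangements guarantee a constructive SWO?
\end{question}

\begin{question}\label{Q2}
An SWF may be obtained from the axiom of choice, so Theorem \ref{T1} need not apply to it. What is the corresponding test for representation?
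\end{question}

\section{Construction and representation of anonymous social welfare orders}\label{s4}

\subsection{Finite utility domains}

On finite domains, both questions can be answered for every impartial system.

\begin{theorem}\label{T2}
Let $Y$ be finite. For an impartial system, the following are equivalent:
\begin{enumerate}
\item[(i)] There exists a constructive SWO satisfying the system.
\item[(ii)] There exists a strongly anonymous Borel SWF satisfying the system.
\item[(iii)] The system has no strict rearrangement.
\end{enumerate}
\end{theorem}

A \emph{Basu--Mitra chain} is a map $z:\Lambda\to X$ such that $z(\xi)\rP z(\eta)$ whenever $\xi<\eta$.
Such a chain rules out an SWF $W$, since the uncountably many intervals $\big(W(z(s,0)),W(z(s,1))\big)$ would be non-empty and disjoint.
This is the argument of \citet{basu2003}.
The next theorem shows that there is no other obstruction.

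\begin{theorem}\label{T3}
Let $Y$ be finite. For an impartial system, the following are equivalent:
\begin{enumerate}
\item[(i)] There exists an SWF satisfying the system.
\item[(ii)] The system has no Basu--Mitra chain.
\item[(iii)] The system has no recurrent strict rearrangement.
\end{enumerate}
\end{theorem}

The impossibility results of \citet{crespo2009} for infinite Pareto and of \citet[Theorem 1]{dl2020} for IE follow by repeating one change infinitely often in Example \ref{Ex1}.

\begin{corollary}\label{C2}
Let $Y$ be finite, and consider an impartial system that includes M or is replicable.
It admits an SWF if and only if it admits a constructive SWO.
\end{corollary}

\begin{example}\label{Ex3}
Take AN and the Pigou--Dalton version of SE on $Y=\{0,1,2,3\}$.
If $x\rP y$, then $x$ and $y$ differ at finitely many dates, and $x\ne y$ because each transfer lowers a sum of squares.
So no strict rearrangement is recurrent, although strict rearrangements exist by Example \ref{Ex1}.
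There is therefore an SWF, as is known from \citet{sakamoto2012}, but no constructive SWO.
\end{example}

\subsection{Efficiency principles on arbitrary domains}

A set of pairs is \emph{closed under widening} if, along with $(x,y)$, it contains every $(x',y')\in X\times X$ with $x'\le x$ and $y\le y'$.

\begin{definition}
An \emph{efficiency principle} is a neutral set $\mathcal E$ of pairs $(x,y)$ with $x<y$ that is closed under widening.
An SWR satisfies $\mathcal E$ if $x\prec y$ for all $(x,y)\in\mathcal E$.
\end{definition}

The four Pareto axioms are examples. Another is
\[
\mathcal E^*=\{(x,y):x\le y,\text{ and there is no permutation }\sigma\text{ with }y\le\sigma x\}.
\]
It approves a Pareto improvement unless renumbering the original stream would do at least as well.

We now describe an order that satisfies $\mathcal E^*$.
For $x\in\RR^{\N}$, let $c_x(t)\in\{0,1,\dots,\infty\}$ be the number of dates with $x_n=t$.
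Let $\lambda(x)\in[-\infty,\infty]$ be the infimum of the limits of the non-increasing subsequences of $x$, with $\inf\emptyset=\infty$.
The values of $x$ below $\lambda(x)$ form a well-ordered set, and each occurs finitely often.
The \emph{profile} $p_x$ is the function on $[-\infty,\infty]\times\{0,1\}$ given by
\[
p_x(t,0)=c_x(t)\ \text{ for }t\le\lambda(x),\qquad p_x(\lambda(x),1)=1,\qquad p_x=0\ \text{ elsewhere}.
\]
Order its arguments lexicographically.
Every profile has well-ordered support, so distinct profiles have a first point of difference.
Write $p_y<p_x$ if $p_y$ is the smaller at that point.
This orders the profiles linearly. Define
\[
x\precsim_Ly\iff p_y<p_x,\ \text{ or }\ \big(p_y=p_x\text{ and }p_{-x}\le p_{-y}\big).
\]
This is a strongly anonymous SWO.
It applies leximin for as long as the generations can be listed from the bottom, continuing into the transfinite if necessary.
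It breaks ties by applying leximax in the same manner.

\begin{theorem}\label{T4}
Let $Y\subset\RR$. The SWO $\precsim_L$ satisfies M and is regular in all three senses.
For an efficiency principle $\mathcal E$, the following are equivalent:
\begin{enumerate}
\item[(i)] There exists a constructive SWO satisfying AN and $\mathcal E$.
\item[(ii)] There exists a strongly anonymous SWR satisfying $\mathcal E$.
\item[(iii)] $\mathcal E\subset\mathcal E^*$.
\item[(iv)] The SWO $\precsim_L$ satisfies $\mathcal E$.
\end{enumerate}
Moreover, these conditions hold whenever some SWF satisfies AN and $\mathcal E$.
\end{theorem}

Thus $\mathcal E^*$ is the strongest efficiency principle that a constructive anonymous order can respect.

\begin{remark}
Suppose $x\le y\le\sigma x$, with $x_n<y_n$ for all but finitely many $n$.
Then $x$ and $y$ agree on the finite cycles of $\sigma$, so $\sigma$ has an infinite cycle.
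The values of $x$ along that cycle are ordered like $\Z$.
Together with Example \ref{Ex1}, this recovers the known domain condition for construction under weak and almost weak Pareto.
\end{remark}

The last assertion of Theorem \ref{T4} cannot be reversed.

\begin{example}\label{Ex4}
On $Y=[0,1]$, no SWF satisfies AN and $\mathcal E^*$.
Enumerate the rationals in $(0,1)$ as $q_1,q_2,\dots$.
For $r\in(0,\frac12)$, let $x(r)_n=y(r)_n=1$ if $q_n<r$, and otherwise let $x(r)_n=r$ and $y(r)_n=r+\frac1{2n}$.
Then $(x(r),y(r))\in\mathcal E^*$, because $x(r)$ takes the value $r$ and $y(r)$ always exceeds it.
For $r<r'$, we have $y(r)_n\le x(r')_n$ with finitely many exceptions.
There are also infinitely many dates with $y(r)_n<r'$ and $x(r')_n=1$.
Exchanging the exceptions with such dates gives $y(r)\le fx(r')$ for a finite permutation $f$.
This pair lies in $\mathcal E^*$, since the infimum rises.
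An SWF would therefore yield uncountably many disjoint non-empty intervals $\big(W(x(r)),W(y(r))\big)$.
\end{example}

\subsection{Generalized equity principles}

A system \emph{protects the worst-off} if, for every $(x,y)\in R_0\cup P_0$, each value of $y$ is at least as large as some value of $x$.

\begin{theorem}\label{T5}
Let $Y$ be Borel.
Consider an analytic impartial system that includes M, is replicable, and protects the worst-off.
The following are equivalent:
\begin{enumerate}
\item[(i)] There exists a constructive SWO satisfying the system.
\item[(ii)] There exists a strongly anonymous Borel SWO satisfying the system.
\item[(iii)] The system has no strict rearrangement.
\end{enumerate}
Moreover, these conditions hold whenever some SWF satisfies the system.
\end{theorem}

The hypotheses hold for AN and M combined with any selection from weak Pareto, GE, IE, WE, their Pigou--Dalton versions, and the variants that conclude only weak preference.

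We end with two questions from the conclusions of \citet{dl2020}.
The first is whether the orders that they show to be non-representable can still be described explicitly.
The answer is positive without anonymity and negative with it.

\begin{proposition}\label{P2}
\begin{enumerate}
\item[(a)] If $Y$ has no subset ordered like $\Z$, there is a Borel SWO satisfying GE.
\item[(b)] If $Y$ is well-ordered, there is a Borel SWO satisfying GE and strong Pareto, and hence M.
\item[(c)] If $|Y|\ge4$, no constructive SWO satisfies IE and AN.
\end{enumerate}
\end{proposition}

On the domains excluded in (a) and (b), not even an SWR exists \citep[Examples 1 and 2]{dl2020}.
Our construction adapts the lexicographic order used for SE by \citet{dl2026a}.

The second question concerns asymptotic equity.
This axiom is not neutral, but our results apply on a set of dates of density zero.

\begin{proposition}\label{P3}
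The following are equivalent:
\begin{enumerate}
\item[(i)] There exists a constructive SWO satisfying AE and AN.
\item[(ii)] There exists an SWF satisfying AE and AN.
\item[(iii)] $|Y|\le5$.
\end{enumerate}
\end{proposition}

\section{Conclusions}\label{s5}

Finite anonymity allows many ethical axioms to be satisfied that strong anonymity would exclude.
We have shown that, for neutral axioms and complete rankings, all of this gain is non-constructive.
A planner who wants an explicit anonymous ranking must accept the limits of strong anonymity, give up completeness, or use axioms that refer to the order of time.
Table \ref{Ta1} collects the characterizations.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l|l}
\hline\hline
$Y$&Impartial system&Object&Exists if and only if&Result\\
\hline\hline
Borel&analytic&constructive SWO&a strongly anonymous Borel SWO exists&Corollary \ref{C1}\\\hline
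finite&any&constructive SWO&no strict rearrangement&Theorem \ref{T2}\\\hline
finite&any&SWF&no recurrent strict rearrangement&Theorem \ref{T3}\\\hline
any&AN and $\mathcal E$&constructive SWO&$\mathcal E\subset\mathcal E^*$&Theorem \ref{T4}\\\hline
Borel&as in Theorem \ref{T5}&constructive SWO&no strict rearrangement&Theorem \ref{T5}\\\hline
\end{tabular}
\caption{Construction and representation under anonymity}\label{Ta1}
\end{table}

Two problems are left open.
On infinite domains we have given only necessary conditions for representation, and Example \ref{Ex4} shows that the one in Theorem \ref{T4} is not sufficient.
It would be useful to have an exact test there.
The second problem is to find an analogue of Theorem \ref{T3} for neutral axioms in the absence of anonymity.

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
(a) A strict rearrangement contradicts strong anonymity.
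For the converse, write $x\mathrel{R^*}y$ if $x\rR\sigma y$ for some permutation $\sigma$.
By neutrality, $x\rR\sigma y$ and $y\rR\tau w$ give $x\rR\sigma\tau w$.
So $R^*$ is a strongly anonymous SWR containing $R$.
If $x\rP y$ and $y\mathrel{R^*}x$, then $x\rP\sigma x$ for some $\sigma$.
Hence $R^*$ satisfies the system when there is no strict rearrangement.

(b) Take a sequence of steps witnessing $x\rP y$.
Delete each AN step, applying the inverse of its permutation to all later streams.
By neutrality, this leaves a sequence from $x$ to some $\rho y$, with $\rho$ finite, that has a strict step and no AN step.
Now replace every stream in it by its replica.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
$(iii)\Rightarrow(i)$ holds because Borel orders are regular.

\smallskip\noindent$(i)\Rightarrow(ii)$.
Let $z$ be an overtaking chain, and let $\precsim$ be any SWO satisfying the system.
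Put $K=\{s:z(\bar s)\precsim z(s)\}$.
For every $s$, at least one of $s$ and $\bar s$ lies in $K$.
Moreover,
\begin{equation}\label{E2}
s\in K\text{ and }s<_0t\quad\Longrightarrow\quad\bar t\notin K,
\end{equation}
because $z(\bar t)\prec z(\bar s)\precsim z(s)\prec z(t)$.

Let $u$ be a finite binary word and $r\in2^{\N}$.
Applying (\ref{E2}) to $u0r<_0\bar u1r$ shows that $u0r$ and $u0\bar r$ are not both in $K$.
If $K$ is measurable, it therefore fills at most $3/4$ of each cylinder, and is null by the density theorem.
If $K$ has the Baire property, it is comeager in no cylinder, and so is meager.
Both conclusions are impossible, since $K$ and its image under $s\mapsto\bar s$ cover $2^{\N}$.

For the Ramsey property we use alternating intervals, as in \citet{lauwers2010}.
For infinite $A\subset\N$, let $s(A)_n$ be the parity of $|A\cap[1,n]|$.
Let $B=\{n_1<n_2<\cdots\}$ with $n_1>1$, and put $B'=B\setminus\{n_1\}$ and $B''=B\setminus\{n_2\}$.
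Then
\[
\overline{s(B'')}<_0s(B)<_0\overline{s(B')},
\]
the last disagreements being at $n_2-1$ and $n_1-1$.
If $s(B)\in K$, then $s(B')\notin K$ by (\ref{E2}).
If $s(B'')\notin K$, then $\overline{s(B'')}\in K$, so $\overline{s(B)}\notin K$ by (\ref{E2}), and thus $s(B)\in K$.
Hence $\{A:s(A)\in K\}$ is not a Ramsey set, and $\precsim$ fails all three kinds of regularity.

\smallskip\noindent$(ii)\Rightarrow(iii)$.
We may assume $P\ne\emptyset$.
Let $\mathcal F$ be the class of Borel maps $F:X\to\{0,1\}^\alpha$, with $\alpha$ a countable ordinal, such that $x\rR y$ implies $F(x)\le_{\rm lex}F(y)$.
This class is closed under countable concatenation.
Fix continuous surjections $g=(g_1,g_2):\N^{\N}\to P$ and $h:\N^{\N}\to R$.

An \emph{$n$-ladder} consists of points $w_u\in\N^{\N}$ for $u\in\{0,1\}^n$, and points $v_{k,u}\in\N^{\N}$ for $0\le k<n$ and $u\in\{0,1\}^{n-k-1}$, such that
\begin{equation}\label{E3}
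h(v_{k,u})=\big(g_2(w_{1^k0u}),\,g_1(w_{0^k1u})\big).
\end{equation}
It codes $2^n$ strict comparisons joined end to end by weak ones.
Its \emph{bottom} is $g_1(w_{0^n})$ and its \emph{top} is $g_2(w_{1^n})$.
The $n$-ladders form a Polish space $L_n$.
An $(n+1)$-ladder amounts to two $n$-ladders, distinguished by the last digit of $u$, and a point $v_{n,\emptyset}$ witnessing that the top of the first is $R$-below the bottom of the second.
For $A\subset L_n$, let $A^+$ be the set of $(n+1)$-ladders with both halves in $A$.

Call $A$ \emph{small} if some $F\in\mathcal F$ takes different values at the bottom and the top of every ladder in $A$.
By concatenation, countable unions of small sets are small.

\emph{Claim: if $A$ is Borel and $A^+$ is small, then $A$ is small.}
Let $F$ witness that $A^+$ is small.
Let $R_F$ be the analytic preorder $\{(x,y)\in R:F(x)=F(y)\}$, and let $A'$ consist of the ladders in $A$ at whose two ends $F$ agrees.
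Let $C$ be the analytic set of streams that are $R_F$-below the bottom of some ladder in $A'$.
No top of a ladder in $A'$ lies in $C$, since otherwise $F$ would agree at the two ends of a ladder in $A^+$.

By Lusin's separation theorem, these tops lie in a Borel set $U_1$ disjoint from $C$.
Given a Borel set $U_j$ disjoint from $C$, its upward closure under $R_F$ is analytic and disjoint from $C$.
So this closure lies in a Borel set $U_{j+1}$ disjoint from $C$.
The union $U=\bigcup_jU_j$ is upward closed under $R_F$.
It contains every top, and no bottom, of a ladder in $A'$.
Appending the indicator of $U$ to $F$ gives a member of $\mathcal F$ that witnesses the claim.

If $L_0$ is small, a witness $F$ increases strictly along $P$, and $F(x)\le_{\rm lex}F(y)$ defines the SWO required in (iii).
Suppose that $L_0$ is not small.
By the claim and closure under countable unions, we can choose non-small Borel sets $A_n\subset L_n$ such that $A_{n+1}\subset A_n^+$ and the first $n$ entries of each $w_u$ and each $v_{k,u}$ are constant on $A_n$.
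Pick a ladder $(w^n,v^n)\in A_n$ for each $n$.
For every $s\in2^{\N}$ and $k\ge0$, the limits
\[
w(s)=\lim_nw^n_{s[n]},\qquad v(k,s)=\lim_nv^n_{k,s[n-k-1]}
\]
exist, and $w$ is continuous.
Put $z(s)=g_1(w(s))$.
Passing to the limit in (\ref{E3}) gives
\[
z(1^k0s)\rP g_2(w(1^k0s))\rR z(0^k1s).
\]
The step from $1^k0s$ to $0^k1s$ is binary addition of one, and any two $<_0$-related sequences are joined by finitely many such steps.
So $z$ is an overtaking chain, contrary to (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
For (a), apply Proposition \ref{P1} and then Theorem \ref{T1}.
For (b), a derivation of $x\rP\sigma x$ uses finitely many pairs of streams, whose values form a countable set $Y'$.
The renumberings of these pairs, together with AN, form an analytic impartial system on $(Y')^{\N}$ that has a strict rearrangement.
A constructive SWO satisfying the original system would restrict to one satisfying this system.
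That contradicts (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
$(ii)\Rightarrow(i)$ is clear, and $(i)\Rightarrow(iii)$ is Corollary \ref{C1}(b).
Assume (iii).
An orbit is determined by the multiplicities of the finitely many levels, so the orbits are Borel and countable in number.
Choose representatives $x^1,x^2,\dots$.
With $R^*$ as in the proof of Lemma \ref{L1}, put
\[
W(x)=\sum_{k\,:\,x^k\mathrel{R^*}x}2^{-k}.
\]
This function is constant on orbits, hence Borel, and it increases weakly along $R$.
If $x\rP y$, then the representative of $y$ contributes to $W(y)$ but not to $W(x)$.
\end{proof}

The proof of Theorem \ref{T3} needs some preparation, in which $Y$ is finite.
Let $S(x)$ be the set of levels that occur infinitely often in $x$, and let
\[
E(x,y)=\{(a,b):(x_n,y_n)=(a,b)\text{ for infinitely many }n\}.
\]
We view a relation $E\subset S\times S'$ as a bipartite graph on a left copy of $S$ and a right copy of $S'$.
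It is \emph{full} if it has no isolated vertex; for instance, $E(x,y)\subset S(x)\times S(y)$ is full.
The \emph{rank} of a full relation is its number of connected components.
The components induce a \emph{left partition} of $S$ and a \emph{right partition} of $S'$, each with that number of blocks.
The product $EF$ consists of the pairs $(a,c)$ with $(a,b)\in E$ and $(b,c)\in F$ for some $b$.
We use two facts about full relations.
\begin{enumerate}
\item[(F1)] The left partition of $EF$ is at least as coarse as that of $E$, since two levels with a common $E$-successor have a common $EF$-successor.
Likewise, the right partition of $EF$ is at least as coarse as that of $F$.
So the rank of a product is at most the rank of each factor.
\item[(F2)] By finiteness, every full relation on $S\times S$ has a power $H$ with $HH=H$.
For such an idempotent $H$, the two copies of each level $a$ lie in one component.
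Indeed, choose $(c,a),(a,d)\in H$; then $(c,d)\in H$, and these three edges join the two copies.
So the left and right partitions of $H$ coincide, and $H$ relates only levels in the same block.
\end{enumerate}

\begin{lemma}\label{L2}
Let $Y$ be finite and $x,y,z\in X$.
\begin{enumerate}
\item[(a)] There is a permutation $\pi$ with $\pi y=y$ and $E(x,\pi z)=E(x,y)E(y,z)$.
\item[(b)] Let $D\subset\N$ be finite.
Suppose that, for each $n\notin D$, the left copy of $x_n$ and the right copy of $y_n$ belong to one component of $E(x,y)$.
Then there is a finite permutation $f$, fixing $D$ pointwise, with $(x_n,(fy)_n)\in E(x,y)$ for all $n\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $b\in S(y)$, rearrange $z$ within the infinite set $\{n:y_n=b\}$.
Leave in place the values that $z$ takes finitely often there.
Distribute the other values so that each of them meets, infinitely often, each value that $x$ takes infinitely often there.
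A triple $(a,b,c)$ then occurs infinitely often in $(x,y,\pi z)$ exactly when $(a,b)\in E(x,y)$ and $(b,c)\in E(y,z)$.

(b) Only finitely many $n\notin D$ have $(x_n,y_n)\notin E(x,y)$, and we repair them one at a time.
For such an $n$, take a path $x_n=a_0,b_0,a_1,b_1,\dots,a_m,b_m=y_n$, with $(a_i,b_i)$ and $(a_{i+1},b_i)$ in $E(x,y)$.
Choose distinct dates $n_0,\dots,n_{m-1}\notin D$ such that $n_i$ carries the pair $(a_{i+1},b_i)$.
Permute the entries of $y$ so that $n$ receives $b_0$ and $n_i$ receives $b_{i+1}$.
All these dates now carry pairs in $E(x,y)$.
\end{proof}

Say that a preorder $Q$ is \emph{representable on} $Z\subset X$ if some $W:Z\to\RR$ increases weakly along $Q$ and strictly along $Q\cap P$.
The next lemma uses the axiom of choice on countable pieces, in the manner of \citet{basu2007}.

\begin{lemma}\label{L3}
Let $Q$ and $\sqsubseteq$ be preorders on $Z$, with $Q$ contained in $\sqsubseteq$.
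Suppose that $Z$ is divided into pieces, each containing countably many equivalence classes of $\sqsubseteq$, and that streams in different pieces are $\sqsubseteq$-incomparable.
If $Q$ is representable on each equivalence class of $\sqsubseteq$, then it is representable on $Z$.
\end{lemma}

\begin{proof}
In each piece, extend the partial order of the classes to a linear order.
Being countable, this order embeds in the ordered family of bounded complementary intervals of the Cantor set.
Rescale a representation on each class into the interval assigned to it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
$(i)\Rightarrow(ii)$ was shown before the statement.

\smallskip\noindent$(ii)\Rightarrow(iii)$.
Let $(x,y)$ be a recurrent strict rearrangement, and let $S=S(x)=S(y)$.
The set $D=\{n:(x_n,y_n)\notin E(x,y)\}$ is finite, and $x$ and $y$ agree on it.
For a full relation $E\subset S\times S$, call $(u,v)$ an \emph{$E$-pair} if both streams agree with $x$ on $D$, all pairs $(u_n,v_n)$ with $n\notin D$ lie in $E$, and each member of $E$ occurs infinitely often.
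Any two $E$-pairs are renumberings of each other.
So all $E(x,y)$-pairs belong to $P$.

If all $E$-pairs and all $F$-pairs belong to $P$, so do all $EF$-pairs.
To see this, take three streams that agree with $x$ on $D$ and elsewhere list the triples $(a,b,c)$ with $(a,b)\in E$ and $(b,c)\in F$, each infinitely often.
Hence there is a full idempotent $H$ such that all $H$-pairs belong to $P$.

Order $\Lambda_k=\{0,1\}^k\times\{0,1\}$ lexicographically.
Identify $\N\setminus D$ with the set of pairs $(k,p)$, where $k\ge1$ and $p:\Lambda_k\to S$ satisfies $(p(w),p(w'))\in H$ whenever $w<w'$.
For given $w<w'$, every member of $H$ arises as $(p(w),p(w'))$ for some such $p$, because $H$ is full and equals all its powers.
Let $z(s,i)$ agree with $x$ on $D$ and take the value $p(s[k],i)$ at the date $(k,p)$.

Let $\xi<\eta$ in $\Lambda$.
Their truncations are ordered in the same way for all large $k$, so $E(z(\xi),z(\eta))=H$.
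By (F2), all values of any one $p$ lie in a single block of $H$.
Lemma \ref{L2}(b) thus gives a finite $f$ such that $(z(\xi),fz(\eta))$ is an $H$-pair.
By AN, $z(\xi)\rP z(\eta)$.
So $z$ is a Basu--Mitra chain.

\smallskip\noindent$(iii)\Rightarrow(i)$.
Call $Q$ \emph{admissible} if it is a neutral preorder on a union of orbits, is contained in $R$, and relates each stream in its domain to all its finite permutations.
Write $x\mathrel{Q^*}y$ if $x\rQ\sigma y$ for some permutation $\sigma$.
This is a preorder, whose equivalence classes we call the \emph{cells} of $Q$.
Cells are unions of orbits, so there are countably many.
By Lemma \ref{L3} with a single piece, $Q$ is representable on its domain if it is representable on each cell.
Since $R$ is admissible, it suffices to prove that every admissible $Q$ is representable on each of its cells $Z$.

Let $k$ be the least rank of $E(x,y)$ over $x,y\in Z$ with $x\rQ y$.
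Since $k\le|Y|$, we may argue by downward induction on $k$.
So assume the assertion for all admissible preorders and cells whose least rank exceeds $k$.
All streams below lie in $Z$.

\emph{Step 1: a partition for each orbit.}
For orbits $O,O'\subset Z$, let $\mathcal R(O,O')$ be the set of relations $E(x,y)$ with $x\in O$, $y\in O'$ and $x\rQ y$.
These sets are non-empty because $Z$ is a cell.
They are closed under products by neutrality and Lemma \ref{L2}(a).
By (F1), each $\mathcal R(O,O)$ therefore contains a relation of rank $k$, and hence an idempotent of rank $k$.

Suppose that $E\in\mathcal R(O,O')$ and $F\in\mathcal R(O'',O)$ have rank $k$.
Take $E'\in\mathcal R(O',O'')$, and let $H$ be an idempotent power of $EE'F$.
By (F1) and the minimality of $k$, the relation $H$ has the left partition of $E$ and the right partition of $F$.
By (F2), these are equal.
So there is one partition $\mathcal B_O$, with $k$ blocks, that is the left partition of every rank $k$ relation leaving $O$ and the right partition of every rank $k$ relation entering $O$.

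Now let $E\in\mathcal R(O,O')$ be arbitrary, and let $H\in\mathcal R(O',O')$ be an idempotent of rank $k$.
The product $EH$ has rank $k$, so its components define a bijection $\beta:\mathcal B_O\to\mathcal B_{O'}$.
Since $H$ is full and relates only levels in the same block, it follows that
\begin{equation}\label{E4}
E\subset\bigcup_{B\in\mathcal B_O}B\times\beta(B).
\end{equation}

\emph{Step 2: identifying the levels in a block.}
For $x\in O$, obtain $\hat x$ by replacing each entry in $S(x)$ by its block in $\mathcal B_O$, and leaving the finitely many other entries unchanged.
Write $x\approx y$ if $x$ and $y$ lie in one orbit and $\hat x=\hat y$.
We claim:
\begin{equation}\label{E5}
\text{if }y\rQ z\text{ and }\pi y\approx y,\text{ then }f\pi z\approx z\text{ for some finite permutation }f.
\end{equation}
By (\ref{E4}), there are a bijection $\beta$ and a finite set $D$ with $\hat z_n=\beta(\hat y_n)$ for $n\notin D$.
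Since $\pi\hat y=\hat y$, the restriction of $\pi$ to $D$ extends to a finite permutation $g$ with $g\hat y=\hat y$.
The sequences $\pi\hat z$ and $g\hat z$ agree on $\pi(D)$, and both equal $\beta(\hat y_n)$ at every other date $n$.
So $f=g^{-1}$ proves (\ref{E5}).

Write $x\sqsubseteq y$ if $x\rQ z\approx y$ for some $z$.
This relation is neutral and contains both $Q$ and $\approx$.
It is also transitive.
Indeed, suppose $x\rQ y'\approx y\rQ z$, and write $y'=\pi y$.
By neutrality and (\ref{E5}), we get $x\rQ y'\rQ f\pi z\approx z$.

Associate with $x\in O$ the unordered family of sets $\{n:\hat x_n=B\}$, for $B\in\mathcal B_O$, each taken modulo finite sets.
This family is preserved by $\approx$, and by $Q$ in view of (\ref{E4}).
A given family is compatible with only countably many pairs $(O,\hat x)$.
So the families divide $Z$ into pieces as in Lemma \ref{L3}.
On each equivalence class of $\sqsubseteq$, the relation $Q$ coincides with
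\[
Q'=\{(x,y)\in Z\times Z:x\rQ y\text{ and }y\sqsubseteq x\},
\]
which is admissible.
It therefore suffices to show that $Q'$ is representable on each of its cells $Z'$.

\emph{Step 3: the induction.}
If the least rank of $Q'$ on $Z'$ exceeds $k$, the induction hypothesis applies.
If $Q'\cap P$ contains no pair in $Z'$, a constant function will do.
We show that the remaining case contradicts (iii).

In that case, $Z'$ contains a pair $(x,u)\in Q'$ with $E(x,u)$ of rank $k$, and a pair $(v,w)\in Q'\cap P$.
As $Z'$ is a cell, $(u,\sigma v)\in Q'$ for some $\sigma$, and so $(u,\sigma w)\in Q'\cap P$.
By Lemma \ref{L2}(a) and (F1), there is a rearrangement $y$ of $w$ such that $(x,y)\in Q'\cap P$ and $E(x,y)$ has rank $k$.

Since $y\sqsubseteq x$, there is $z$ with $y\rQ z\approx x$.
Lemma \ref{L2}(a) gives $\pi$ with $\pi y=y$ such that $E(x,\pi z)$ has rank $k$.
By (\ref{E5}), there is a finite $f$ with $z':=f\pi z\approx x$.
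Then $y\rQ z'$, so $(x,z')\in Q\cap P$, and $E(x,z')=E(x,\pi z)$ has rank $k$.

Let $O$ be the common orbit of $x$ and $z'$.
Since $x\approx z'$, every edge of $E(x,z')$ joins levels in the same block of $\mathcal B_O$.
There are $k$ blocks and $k$ components, so each component consists of the two copies of one block.
Also, $x$ and $z'$ agree on the finite set $D=\{n:x_n\notin S(x)\}$.
Lemma \ref{L2}(b) and AN now turn $(x,z')$ into a recurrent strict rearrangement.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C2}}]
By Theorems \ref{T2} and \ref{T3}, it suffices to obtain a recurrent strict rearrangement from an arbitrary one, $(x,y)$.
In the replicable case, Lemma \ref{L1}(b) does this.

Suppose that the system includes M.
Let $S=S(x)$ and $D=\{n:x_n\notin S\}$.
After a finite permutation, we may assume that $y$ agrees with $x$ on $D$.
Choose $z\ge y$ that agrees with $y$ on $D$, takes values in $S$ elsewhere, and has $E(y,z)=\{(a,b)\in S\times S:a\le b\}$.
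This relation has rank one.
Lemma \ref{L2}(a) gives $\pi$ with $\pi y=y$ such that $E(x,\pi z)$ has rank one.
Then $x\rP\pi z$, and $\pi z$ is a rearrangement of $x$ that agrees with it on $D$.
Now apply Lemma \ref{L2}(b).
\end{proof}

We return to arbitrary $Y$.
We shall use the usual back-and-forth fact: a relation between two countably infinite sets contains a bijection if every element on either side has infinitely many neighbors.

Given $x\le y$, write $m\lhd m'$ if $y_m\le x_{m'}$.
This relation is transitive.
Call $(x,y)$ \emph{interlaced} if there is a non-empty $J\subset\N$ such that $x$ and $y$ agree outside $J$, and each $m\in J$ has infinitely many $\lhd$-predecessors and infinitely many $\lhd$-successors in $J$.

\begin{lemma}\label{L4}
Let $(x,y)$ be interlaced.
\begin{enumerate}
\item[(a)] There is a permutation $\sigma$ with $y\le\sigma x$.
\item[(b)] Let $\mathcal C$ be a neutral set of pairs that contains $(x,y)$ and is closed under widening. No anonymous SWF increases strictly along $\mathcal C$.
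\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the back-and-forth fact for $\lhd$ on $J$.
For (b), we construct bijections $\tau_\xi:J\to J$, for $\xi\in\Lambda$, such that whenever $\xi<\eta$:
\begin{enumerate}
\item[(1)] $\tau_\xi(n)\lhd\tau_\eta(n)$ for all but finitely many $n\in J$;
\item[(2)] for all $m,m'\in J$, infinitely many $n\in J$ satisfy $\tau_\xi(n)\lhd m$ and $m'\lhd\tau_\eta(n)$.
\end{enumerate}
Let $J=\{j_1<j_2<\cdots\}$.
At stage $k$ we have finite injections $\tau_w$, indexed by $w\in\Lambda_k=\{0,1\}^k\times\{0,1\}$, whose common domain is an initial segment of $J$.
At the start of the stage, $\tau_{(u,i)}$ is the map $\tau_{(u[k-1],i)}$ from the previous stage; at stage $0$ the maps are empty.
To \emph{add a column} is to take the next $n\in J$ and choose values $\tau_w(n)$ that are $\lhd$-increasing in $w$, keeping each $\tau_w$ injective.
At stage $k$ we add the following columns, one after another.
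\begin{itemize}
\item For each $w$ such that $j_k$ is not yet in the range of $\tau_w$, a column with $\tau_w(n)=j_k$.
\item For each pair of consecutive indices $w<w'$, a column with $\tau_w(n)\lhd j_i\lhd\tau_{w'}(n)$ for all $i\le k$.
\end{itemize}
The second kind is available because finitely many elements of $J$ have infinitely many common predecessors and successors: use the element with the least $x$-value and the one with the greatest $y$-value.
In both kinds, the other entries are filled in successively, downward and upward, with infinitely many choices at each step.
The maps $\tau_{(s,i)}=\bigcup_k\tau_{(s[k],i)}$ are bijections of $J$, and they satisfy (1) and (2) by transitivity.

Fix $\xi<\eta$.
For each exception $n$ to (1), use (2) to choose a distinct non-exceptional $n'$ with $\tau_\xi(n')\lhd\tau_\eta(n)$ and $\tau_\xi(n)\lhd\tau_\eta(n')$.
Let $f$ exchange each $n$ with its $n'$.
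Then $\tau_\xi(n)\lhd\tau_\eta(f(n))$ for all $n\in J$.
Extending the maps by the identity outside $J$, we obtain $y\circ\tau_\xi\le x\circ\tau_\eta\circ f$.
By neutrality and widening, $(x\circ\tau_\xi,\,x\circ\tau_\eta\circ f)\in\mathcal C$.
So $\xi\mapsto x\circ\tau_\xi$ is a Basu--Mitra chain for the system formed by AN and $\mathcal C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
\emph{Regularity.}
For every real $q$, the set $\{x\in\RR^{\N}:\lambda(x)<q\}$ is analytic.
The profiles $p_x$ and $p_y$ can differ only at the points $(x_n,0)$, $(y_n,0)$, $(\lambda(x),1)$ and $(\lambda(y),1)$.
So $x\precsim_Ly$ is a Borel condition on $x$, $y$, $\lambda(\pm x)$ and $\lambda(\pm y)$.
Hence, as a relation on $\RR^{\N}$, the order $\precsim_L$ belongs to the $\sigma$-algebra generated by the analytic sets.
Its restriction to $X$ is therefore regular in all three senses.

\emph{Monotonicity.}
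Let $x\le y$.
Let $t$ be the least value $x_n$ such that $x_n<\lambda(x)$ and $x_n<y_n$, if there is one; otherwise let $t=\lambda(x)$.
Each level below $t$ occurs at the same dates in $x$ and in $y$.
Consequently $\lambda(y)\ge t$, the two profiles agree before $(t,0)$, and
\begin{equation}\label{E6}
\{n:y_n=t\}\subset\{n:x_n=t\}.
\end{equation}
If $t<\lambda(x)$, this is a proper inclusion of finite sets, and so $p_y<p_x$.
If $t=\lambda(x)$, then $p_y\le p_x$, with equality exactly when $c_y(t)=c_x(t)$ and $\lambda(y)=t$.
The same argument applied to $-y\le-x$ gives $p_{-x}\le p_{-y}$.
Thus $x\precsim_Ly$.

\emph{If $x<y$ and $x\sim_Ly$, then $(x,y)$ is interlaced.}
Put $\lambda=\lambda(x)=\lambda(y)$ and $\mu=-\lambda(-x)=-\lambda(-y)$.
The streams have equal multiplicities at $\lambda$, and also at $\mu$.
Let $J_-$ consist of the dates with $x_n<\lambda$, together with those with $x_n=\lambda$ if these are finite in number.
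Let $J_+$ consist of the dates with $y_n>\mu$, together with those with $y_n=\mu$ if these are finite in number.
By the equality case above and (\ref{E6}), the streams agree on $J_-\cup J_+$, and either stream may be used to define either set.
So $J=\N\setminus(J_-\cup J_+)$ is non-empty.
For $n\in J$ we have $\lambda\le x_n\le y_n\le\mu$, and there are two cases.
\begin{itemize}
\item $x_n=\lambda$. Then $c_y(\lambda)=c_x(\lambda)=\infty$. The infinitely many dates $m$ with $y_m=\lambda$ lie in $J$, even if $\lambda=\mu$.
\item $x_n>\lambda$. Then $y$ has a non-increasing subsequence with all terms below $x_n$. These terms are at least $\lambda$, and if one equals $\lambda$, then $c_y(\lambda)=\infty$. They are also below $\mu$. So their dates lie in $J$.
\end{itemize}
In both cases, $n$ has infinitely many $\lhd$-predecessors in $J$.
The same argument for $(-y,-x)$ gives infinitely many successors.

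\emph{The equivalences.}
Condition (iv) implies (i) and (ii).
If (iii) fails, then $y\le\sigma x$ for some $(x,y)\in\mathcal E$ and some $\sigma$.
By widening, $(x,\sigma x)\in\mathcal E$ is a strict rearrangement.
So (ii) fails, and (i) fails by Corollary \ref{C1}(b).
If (iv) fails, then $\mathcal E$ contains an interlaced pair by the preceding two steps.
Lemma \ref{L4} then shows that (iii) fails and that no SWF satisfies AN and $\mathcal E$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
Corollary \ref{C1} gives $(i)\Leftrightarrow(ii)$ and $(i)\Rightarrow(iii)$.

\smallskip\noindent$(iii)\Rightarrow(i)$.
Associate with $x$ the sets
\[
U(x)=\bigcup_n[x_n,\infty),\qquad V(x)=\bigcup_n(-\infty,x_n].
\]
Rank streams first by $U$, a smaller set being better, and then by $V$, a larger set being better.
This is a Borel SWO.

Suppose that (i) fails.
By Proposition \ref{P1}, there is an overtaking chain $z$.
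The proof of that proposition shows that no Borel SWO increases strictly along $z$.
So there are $s<_0t$ such that $y=z(t)$ is ranked weakly below $x=z(s)$.
Since $x\rP y$ and the system protects the worst-off, $U(y)\subset U(x)$.
Therefore $U(y)=U(x)$ and $V(y)\subset V(x)$.
This says that each value of $x$ is at least some value of $y$, and each value of $y$ is at most some value of $x$.

Take $\rho$ from Lemma \ref{L1}(b).
In a replica every value occurs infinitely often, so the back-and-forth fact gives $(\rho y)^\infty\le\sigma x^\infty$ for some $\sigma$.
By M, we get $x^\infty\rP\sigma x^\infty$, contrary to (iii).

\smallskip
For the last assertion, suppose that (iii) fails.
By Lemma \ref{L1}(b), we have $x^\infty\rP y^\infty$ for some $x$ and some rearrangement $y$ of $x$.
Split each $N_m$ into two infinite sets.
Let $(u_n,v_n)$ equal $(\min\{x_m,y_m\},y_m)$ on the first and $(x_m,\max\{x_m,y_m\})$ on the second.
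Then $u\le x^\infty$ and $y^\infty\le v$, so $u\rP v$.
Also $u\le v$, and the two streams have the same values, each taken infinitely often.
So $(u,v)$ is interlaced with $J=\N$.
Lemma \ref{L4}(b), with $\mathcal C=P$, shows that no SWF satisfies the system.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P2}}]
(a) Let $A$ be the set of $t\in Y$ for which $Y\cap(-\infty,t]$ is well-ordered, and let $B=Y\setminus A$.
Then $A$ is a well-ordered initial segment of $Y$.
A strictly increasing sequence in $B$, together with a strictly decreasing sequence below its first term, would be ordered like $\Z$.
So $B$ is well-ordered by $>$, and $Y$ is countable.

Well-order $Y$ by listing $A$ upward and then $B$ downward.
Well-order $Y\times\N$ by level first and date second.
Given $x\ne y$, find the first $(t,n)$ such that exactly one of $x_n$ and $y_n$ equals $t$, and rank the stream with that entry lower.
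This is a lexicographic order on countably many Borel indicators, hence a Borel SWO.

Let $y$ be obtained from $x$ as in GE, and let $v$ be one of the new levels in a transfer $x_i<y_i<y_j<x_j$.
If $v\in A$, then $x_i$ is listed before $v$.
If $v\in B$, then $x_j$ is listed before $v$.
So the first level involved in any change is taken, at the changed dates, only by $x$.
Hence $x\prec y$.

(b) Here $B=\emptyset$.
If $x<y$, then the least level involved in a change is again taken, at the changed dates, only by $x$.

(c) This follows from Example \ref{Ex1} and Corollary \ref{C1}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P3}}]
Suppose that $Y\subset\{a,b,c,d,e\}$, with $a<b<c<d<e$.
Let $\varphi$ take the values $0,1,2,1,0$ at these levels.
In any transfer $x_i<y_i<y_j<x_j$ we have $y_i\le c\le y_j$, so $\varphi$ rises by at least one at both dates.
Hence
\[
W(x)=\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\varphi(x_n)
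\]
is a Borel SWF satisfying AE and AN.
Thus (iii) implies (i) and (ii).

Now suppose that $Y$ contains levels $a<b<c<d<e<f$, and let $\precsim$ be an SWO satisfying AE and AN.
Fix an infinite set $J\subset\N$ of density zero.
For $u\in\{a,b,e,f\}^J$, let $\tilde u$ extend $u$ by the value $c$ outside $J$.
Suppose that $v$ arises from $u$ by changing infinitely many entries from $a$ to $b$ and infinitely many from $f$ to $e$.

First pair the dates outside $J$ with the changing $f$-dates, and transfer from $(c,f)$ to $(d,e)$.
Then pair the dates outside $J$ with the changing $a$-dates, and transfer from $(a,d)$ to $(b,c)$.
Both steps cover a set of density one, so $\tilde u\prec\tilde v$.

Identify $J$ with $\N$.
The order induced on $\{a,b,e,f\}^J$ thus satisfies the impartial system consisting of AN and all these strict comparisons.
When $u$ and $v$ both take all four levels infinitely often, $(u,v)$ is a recurrent strict rearrangement.
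By Theorems \ref{T2} and \ref{T3}, the induced order is neither constructive nor representable.
The same then holds for $\precsim$.
\end{proof}

\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Asheim et al.(2010)]{adb2010} G.~B. Asheim, C.~d'Aspremont and K.~Banerjee. Generalized time-invariant overtaking. \emph{Journal of Mathematical Economics}, 46:519--533, 2010.

\bibitem[Asheim et al.(2022)]{akz2022} G.~B. Asheim, K.~Kamaga and S.~Zuber. Maximal sensitivity under Strong Anonymity. \emph{Journal of Mathematical Economics}, 103, 2022.

\bibitem[Asheim and Zuber(2013)]{az2013} G.~B. Asheim and S.~Zuber. A complete and strongly anonymous leximin relation on infinite streams. \emph{Social Choice and Welfare}, 41:819--834, 2013.

\bibitem[Basu and Mitra(2003)]{basu2003} K.~Basu and T.~Mitra. Aggregating infinite utility streams with intergenerational equity: the impossibility of being Paretian. \emph{Econometrica}, 71:1557--1563, 2003.

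\bibitem[Basu and Mitra(2007)]{basu2007} K.~Basu and T.~Mitra. Possibility theorems for aggregating infinite utility streams equitably. In J.~Roemer and K.~Suzumura, editors, \emph{Intergenerational Equity and Sustainability}. Palgrave, 2007.

\bibitem[Crespo et al.(2009)]{crespo2009} J.~A. Crespo, C.~N\'u\~nez and J.~P. Rinc\'on-Zapatero. On the impossibility of representing infinite utility streams. \emph{Economic Theory}, 40:47--56, 2009.

\bibitem[Diamond(1965)]{diamond1965} P.~A. Diamond. The evaluation of infinite utility streams. \emph{Econometrica}, 33:170--177, 1965.

\bibitem[Dubey(2011)]{dubey2011} R.~S. Dubey. Fleurbaey--Michel conjecture on equitable weak Paretian social welfare order. \emph{Journal of Mathematical Economics}, 47:434--439, 2011.

\bibitem[Dubey and Laguzzi(2020)]{dl2020} R.~S. Dubey and G.~Laguzzi. Equitable preference relations on infinite utility streams. arXiv:2012.06481, 2020.

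\bibitem[Dubey and Laguzzi(2023)]{dl2023} R.~S. Dubey and G.~Laguzzi. Social welfare relations and irregular sets. \emph{Annals of Pure and Applied Logic}, 174:103302, 2023.

\bibitem[Dubey and Laguzzi(2026a)]{dl2026a} R.~S. Dubey and G.~Laguzzi. On the construction and representation of social welfare orders satisfying consequentialist equity axioms. arXiv:2606.23428, 2026.

\bibitem[Dubey and Laguzzi(2026b)]{dl2026b} R.~S. Dubey and G.~Laguzzi. A social welfare function satisfying anonymity and almost weak Pareto. arXiv:2610.05253, 2026.

\bibitem[Dubey and Mitra(2011)]{dm2011} R.~S. Dubey and T.~Mitra. On equitable social welfare functions satisfying the weak Pareto axiom: a complete characterization. \emph{International Journal of Economic Theory}, 7:231--250, 2011.

\bibitem[Dubey and Mitra(2014)]{dm2014} R.~S. Dubey and T.~Mitra. On construction of equitable social welfare orders on infinite utility streams. \emph{Mathematical Social Sciences}, 71:53--60, 2014.

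\bibitem[Fatalini and Serafin(2026)]{fs2026} A.~Fatalini and L.~Serafin. There can be equitable social welfare orders but no fair voting system. arXiv:2610.28269, 2026.

\bibitem[Fleurbaey and Michel(2003)]{fleurbaey2003} M.~Fleurbaey and P.~Michel. Intertemporal equity and the extension of the Ramsey criterion. \emph{Journal of Mathematical Economics}, 39:777--802, 2003.

\bibitem[Goodman and Lederman(2024)]{gl2024} J.~Goodman and H.~Lederman. Maximal social welfare relations on infinite populations satisfying permutation invariance. arXiv:2408.05851, 2024.

\bibitem[Harrington et al.(1988)]{hms1988} L.~Harrington, D.~Marker and S.~Shelah. Borel orderings. \emph{Transactions of the American Mathematical Society}, 310:293--302, 1988.

\bibitem[Kanovei(1998)]{kanovei1998} V.~Kanovei. When a partial Borel order is linearizable. \emph{Fundamenta Mathematicae}, 155:301--309, 1998.

\bibitem[Kechris(1995)]{kechris1995} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

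\bibitem[Lauwers(2010)]{lauwers2010} L.~Lauwers. Ordering infinite utility streams comes at the cost of a non-Ramsey set. \emph{Journal of Mathematical Economics}, 46:32--37, 2010.

\bibitem[Mathias(1977)]{mathias1977} A.~R.~D. Mathias. Happy families. \emph{Annals of Mathematical Logic}, 12:59--111, 1977.

\bibitem[Miller(2012)]{miller2012} B.~D. Miller. The graph-theoretic approach to descriptive set theory. \emph{Bulletin of Symbolic Logic}, 18:554--575, 2012.

\bibitem[Sakamoto(2012)]{sakamoto2012} N.~Sakamoto. Impossibilities of Paretian social welfare functions for infinite utility streams with distributive equity. \emph{Hitotsubashi Journal of Economics}, 53:121--130, 2012.

\bibitem[Serafin(2024)]{serafin2024} L.~Serafin. On strongly-equitable social welfare orders without the axiom of choice. arXiv:2406.08684, 2024.

\bibitem[Solovay(1970)]{solovay1970} R.~M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Annals of Mathematics}, 92:1--56, 1970.

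\bibitem[Svensson(1980)]{svensson1980} L.-G. Svensson. Equity among generations. \emph{Econometrica}, 48:1251--1256, 1980.

\bibitem[Van Liedekerke and Lauwers(1997)]{vll1997} L.~Van Liedekerke and L.~Lauwers. Sacrificing the patrol: utilitarianism, future generations and infinity. \emph{Economics and Philosophy}, 13:159--174, 1997.

\bibitem[Vaught(1974)]{vaught1974} R.~Vaught. Invariant sets in topology and logic. \emph{Fundamenta Mathematicae}, 82:269--294, 1974.

\bibitem[Zame(2007)]{zame2007} W.~R. Zame. Can intergenerational equity be operationalized? \emph{Theoretical Economics}, 2:187--202, 2007.

\end{thebibliography}

\end{document}
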